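\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Q{\mathcal Q}
\def\vep{\varepsilon}
\DeclareMathOperator{\bsr}{bsr}
\DeclareMathOperator{\tsr}{tsr}
\DeclareMathOperator{\Lg}{Lg}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[dense subalgebras with smaller stable rank]{Dense inverse-closed subalgebras\\ with smaller stable rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that a dense, inverse-closed Banach subalgebra of a Banach algebra $B$ can have smaller Bass stable rank than $B$. This answers a question of Swan. One can take $B=C([0,1]^2)$, and there is also an example in which the subalgebra is a $*$-subalgebra of a $C^*$-algebra. It is shown as well that a uniform algebra with dense invertible group can have a maximal ideal space of arbitrarily large dimension. This answers a question of Corach and Su\'arez.
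\end{abstract}

\maketitle

\section{Introduction}

A Banach algebra has the same $K$-theory as each of its dense, inverse-closed Banach subalgebras. In 1977 Swan \cite{Swan} showed that such a subalgebra $A$ of $B$ also satisfies $\bsr A\leq\bsr B$, where $\bsr$ denotes the Bass stable rank, and he asked whether equality must hold. The question is known as Swan's problem, and the partial results have been affirmative. Badea \cite{Badea} proved equality when $B$ is a $C^*$-algebra and $A$ is a dense Fr\'echet $*$-subalgebra closed under the $C^\infty$ functional calculus of self-adjoint elements. Nica \cite{Nica} treats the analogous problem for the connected and general stable ranks, for which equality always holds. To our knowledge Swan's problem itself has remained open. Our main purpose is to show that the answer is negative, even for commutative algebras.

Throughout, $I$ denotes the interval $[0,1]$.

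\begin{theorem}\label{commutative}
For every $k\geq1$, the algebra $C(I^{2k})$ contains a dense, inverse-closed Banach subalgebra $A$ such that
\[ \bsr A\leq k<k+1=\bsr C(I^{2k}). \]
\end{theorem}

The subalgebras that arise in noncommutative geometry are usually self-adjoint. The algebra in Theorem~\ref{commutative} is not, and as will be seen at the end of the paper, it cannot be. Without commutativity, however, self-adjointness does not help.

\begin{theorem}\label{star}
Let $D$ be the UHF algebra of type $2^\infty$. The $C^*$-algebra $B=C(I^2,D)$ contains a dense, inverse-closed Banach $*$-subalgebra $A$ such that $\bsr A=1$, whereas $\bsr B=2$. Moreover, $A$ can be taken to be simple.
\end{theorem}

An inverse-closed Banach subalgebra is closed under the holomorphic functional calculus. Thus in Badea's theorem the $C^\infty$ functional calculus cannot be replaced by the holomorphic one.

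A related method appears in the theory of polynomial hulls. Building on work of Stolzenberg \cite{Stol} and Duval and Levenberg \cite{DuvalL}, and on the example of Dales and Feinstein \cite{DalesF}, Izzo \cite{Izzo} constructed a compact set $X\subset\C^2$ such that $P(X)$ has dense invertibles and has a one-point Gleason part off its Shilov boundary. He lists countably many zero sets and removes them one at a time, in such a way that no later step undoes an earlier one and a chosen point stays in the hull. For the two theorems above we run a loosely similar induction, on the algebra instead of on the set.

Run on the set, an induction like Izzo's settles a second question about stable rank. Corach and Su\'arez \cite{CS88} asked whether the topological stable rank of a commutative Banach algebra $A$ with maximal ideal space $X$ is always at least that of $C(X)$; see also \cite{DawsonF} and \cite{Nica}. The first case of the question is whether density of the invertibles in $A$ forces $\dim X\leq1$. It does not force any bound on $\dim X$.

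\begin{theorem}\label{dimension}
For every $n\geq1$, there is a compact, rationally convex set $X\subset\C^n$ such that $\dim X\geq n$ and $R(X)$ has dense invertibles.
\end{theorem}

\begin{corollary}\label{hull}
For every $n\geq1$, there is a compact, polynomially convex set $Y\subset\C^{n+1}$ such that $\dim Y\geq n$ and $P(Y)$ has dense invertibles. There is also a uniform algebra $A$, with metrizable maximal ideal space $X$, such that $\tsr A=1$ and $\tsr C(X)=\infty$.
\end{corollary}

If $X$ lies in the plane and $R(X)$ has dense invertibles, then $X$ has empty interior, and so $\dim X\leq1$. Hence $\C^2$ is the first space in which a set can answer the question of Corach and Su\'arez as in Theorem~\ref{dimension}.

Section~2 contains the definitions and the classical facts that we quote. Section~3 contains the proofs.

\section{Preliminaries}

All algebras are complex and unital, and subalgebras contain the identity. The group of invertible elements of $A$ is denoted by $\Inv A$. A subalgebra $A$ of $B$ is \emph{inverse-closed} if $A\cap\Inv B=\Inv A$. A \emph{Banach subalgebra} of a Banach algebra $B$ is a subalgebra that is complete in an algebra norm dominating the norm of $B$.

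We write $\Lg_n(A)$ for the set of $a\in A^n$ such that $Aa_1+\cdots+Aa_n=A$. An element $(a,b)$ of $\Lg_{n+1}(A)$, with $a\in A^n$ and $b\in A$, is \emph{reducible} if there is $c\in A^n$ such that
\[ a+cb=(a_1+c_1b,\ldots,a_n+c_nb)\in\Lg_n(A). \]
The \emph{Bass stable rank} $\bsr A$ is the least $n\geq1$ for which every element of $\Lg_{n+1}(A)$ is reducible.

For a Banach algebra $A$ the set $\Lg_n(A)$ is open in $A^n$. The \emph{topological stable rank} $\tsr A$ is the least $n$ for which it is dense. Rieffel \cite{Rieffel} showed that $\bsr A\leq\tsr A$, and that $\tsr A=1$ exactly when $A$ has \emph{dense invertibles}, that is, when $\Inv A$ is dense in $A$.

For compact $X\subset\C^n$, the algebras $P(X)$ and $R(X)$ are the uniform closures on $X$ of the polynomials and of the quotients $p/r$ of polynomials with $r$ zero-free on $X$. The maximal ideal space of $R(X)$ is the set of points $z$ at which every such $r$ is nonzero and every such quotient $g$ satisfies $|g(z)|\leq\|g\|_X$. When this set equals $X$, one calls $X$ \emph{rationally convex}. Dimension means covering dimension.

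We use the following four known results.

\begin{lemma}[{\cite{Vas}, \cite{Rieffel}}]\label{Vaserstein}
If $X$ is compact and metrizable, then
\[ \bsr C(X)=\tsr C(X)=\lfloor(\dim X)/2\rfloor+1. \]
\end{lemma}

\begin{lemma}[{Borsuk; see \cite[Chapter VI]{HW}}]\label{Borsuk}
Let $m\geq2$, and let $Z\subset\R^m$ be a compact set whose complement has no bounded component. Then every continuous map $Z\to\R^m\setminus\{0\}$ extends to a continuous map $\R^m\to\R^m\setminus\{0\}$.
\end{lemma}

\begin{lemma}[{\cite[Chapter VI]{HW}}]\label{unstable}
If $X$ is compact and metrizable and $\dim X<n$, then the zero-free maps are dense in $C(X,\R^n)$.
\end{lemma}

\begin{lemma}[{\cite{Rossi}}]\label{Rossi}
For every compact set $X\subset\C^n$, the Banach algebra $R(X)$ is generated by $n+1$ elements.
\end{lemma}

\section{The proofs}

Theorems~\ref{commutative} and~\ref{star} are proved in the same way. We first find a dense algebra of analytic functions whose nonzero elements vanish on sets too small to obstruct reducibility. We then enlarge it to a Banach algebra with the same property. The second step is the content of the next lemma. Its proof loosely resembles the induction of \cite{Izzo}: at stage $j$ we secure the property for one compact family of elements, and we make all later contributions too small to destroy it. The principle that very rapid approximation by analytic functions preserves their uniqueness properties goes back to S.~Bernstein's quasianalytic classes.

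\begin{lemma}\label{completion}
Let $B$ be a Banach algebra with norm $\|\cdot\|$, and let $E_1\subset E_2\subset\cdots$ be subalgebras whose union $E$ is dense in $B$. Suppose that
\begin{itemize}
\item[(i)] each $E_j$ is a Banach algebra under a norm $\|\cdot\|_j$ whose closed unit ball is compact in $B$;
\item[(ii)] for each $r\in E_i$, the sequence $(\|r\|_j)_{j\geq i}$ is nonincreasing and converges to $\|r\|$.
\end{itemize}
Let $G$ be a $G_\delta$ subset of $B$ containing $E$. Then there is a Banach subalgebra $A$ of $B$ such that $E\subset A\subset G$ and
\begin{equation}\label{Lg}
\Lg_n(A)=A^n\cap\Lg_n(B)\qquad\text{for all }n.
\end{equation}
In particular, $A$ is dense and inverse-closed. If $B$ has a continuous involution that restricts to an isometry of each $E_j$, then $A$ can be taken to be a Banach $*$-algebra with this involution.
\end{lemma}

\begin{proof}
Write $G=\bigcap U_j$ with $U_1\supset U_2\supset\cdots$ open. The set $K_j=\{r\in E_j:\|r\|_j\leq j\}$ is a compact subset of $U_j$. So there is $\delta_j>0$ such that $U_j$ contains every element at distance less than $\delta_j$ from $K_j$. Choose inductively $1=w_1\leq w_2\leq\cdots$ with $w_{j+1}>j/\delta_j$.

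Let $A$ consist of the sums
\begin{equation}\label{series}
a=\sum_{j=1}^\infty a_j,\qquad a_j\in E_j,\qquad \sum_{j=1}^\infty w_j\|a_j\|_j<\infty,
\end{equation}
and let $\|a\|_A$ be the infimum of the last sum over all such representations. Then $\|a\|\leq\|a\|_A$, and $A$ is complete, being a quotient of an $\ell^1$-sum of Banach spaces. If $a_i\in E_i$, $b_j\in E_j$, and $l=\max(i,j)$, then $a_ib_j\in E_l$ and
\[ w_l\|a_ib_j\|_l\leq w_i\|a_i\|_i\;w_j\|b_j\|_j. \]
Hence $A$ is a Banach subalgebra of $B$ containing $E$. The assertion about involutions is clear from the definition of the norm.

Let $a$ be as in \eqref{series}, put $s_j=a_1+\cdots+a_j$, and put $M=\sum w_j\|a_j\|_j$. For $j\geq M$ we have $s_j\in K_j$ and $\|a-s_j\|\leq M/w_{j+1}<\delta_j$, so $a\in U_j$. Thus $A\subset G$.

Suppose in addition that $\|a\|<\rho<1$. For $i\leq j$,
\[ \|s_j\|_j\leq\|s_i\|_j+\sum_{l>i}\|a_l\|_l. \]
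Letting $j\to\infty$ and then $i\to\infty$, we obtain from (ii) that $\limsup\|s_j\|_j\leq\|a\|$. Fix $J$ such that $\|s_j\|_j\leq\rho$ for all $j\geq J$. For $j>J$ we also have $\|s_{j-1}\|_j\leq\rho$, and so
\[ \|s_j^k-s_{j-1}^k\|_j\leq k\rho^{k-1}\|a_j\|_j\qquad(k\geq1). \]
The representation $a^k=s_J^k+\sum_{j>J}(s_j^k-s_{j-1}^k)$ therefore gives
\[ \|a^k\|_A\leq w_J\rho^k+k\rho^{k-1}M. \]
Consequently $\sum a^k$ converges in $A$. We have shown that $1-a\in\Inv A$ whenever $a\in A$ and $\|a\|<1$.

Now let $(b_1,\ldots,b_n)\in A^n\cap\Lg_n(B)$. Since $E$ is dense in $B$, there are $r_i\in E$ with $\|1-\sum r_ib_i\|<1$. Then $\sum r_ib_i\in\Inv A$, and \eqref{Lg} follows. Finally, if $b\in A\cap\Inv B$, then $b$ has a left inverse in $A$ by \eqref{Lg}, and that left inverse is $b^{-1}$.
\end{proof}

For Theorem~\ref{commutative}, put $m=2k$ and write points of $I^m$ as $(x,y)$ with $x\in I$ and $y\in I^{m-1}$. Fix a continuous function $\varphi\colon I^{m-1}\to\R$ that is not real-analytic on any nonempty open set, for instance a nowhere differentiable function of the first coordinate. Define $\iota\colon I^m\to\C^m$ by
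\[ \iota(x,y)=(x+i\varphi(y),\,y), \]
and let $S_y$ be the segment $\iota(I\times\{y\})$.

\begin{lemma}\label{segments}
Let $g$ be holomorphic and not identically zero on a connected open set $V\supset\iota(I^m)$. Then the set of $y\in I^{m-1}$ for which $g$ has a zero on $S_y$ is nowhere dense.
\end{lemma}

\begin{proof}
The set is closed. Assume that it contains an open ball $W$ of $\R^{m-1}$.

The function $g$ cannot vanish identically on $S_y$ for every $y\in W$. If it did, the identity theorem in the first variable would make $g$ vanish on the product of an open disc in $\C$ and an open subset of $\R^{m-1}$, and hence on $V$. So choose $y_0\in W$ such that $g$ is not identically zero on $S_{y_0}$.

Choose an open rectangle $\Gamma\supset I+i\varphi(y_0)$ such that $\overline\Gamma\times\{y_0\}\subset V$ and $g(\cdot,y_0)$ has no zero on $\partial\Gamma$. These conditions persist for all $y$ in a small ball $W'\subset W$ about $y_0$. The number of zeros of $g(\cdot,y)$ in $\Gamma$, counted with multiplicity, is then constant on $W'$. Choose $y_1\in W'$ for which the number of distinct zeros is as large as possible. Let these zeros be $\zeta_1,\ldots,\zeta_s$, with multiplicities $\mu_1,\ldots,\mu_s$, and enclose them in disjoint small circles $\gamma_1,\ldots,\gamma_s$ in $\Gamma$.

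By Rouch\'e's theorem and the choice of $y_1$, for real $y$ near $y_1$ the function $g(\cdot,y)$ has exactly one zero $\zeta_l(y)$ inside each $\gamma_l$, of multiplicity $\mu_l$, and no other zeros in $\Gamma$. The formula
\[ \zeta_l(y)=\frac1{2\pi i\mu_l}\int_{\gamma_l}z\,\frac{\partial_zg(z,y)}{g(z,y)}\,dz \]
shows that $\zeta_l$ is real-analytic. Because $g$ has a zero on each $S_y$, the finitely many relatively closed sets $\{\varphi=\operatorname{Im}\zeta_l\}$ cover a neighborhood of $y_1$. One of them has an interior point, contrary to the choice of $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{commutative}]
Let $B=C(I^m)$. By Lemma~\ref{Vaserstein}, $\bsr B=k+1$.

Let $V_j$ be the open $1/j$-neighborhood of $\iota(I^m)$ in $\C^m$, which is connected, and set
\[ E_j=\{g\circ\iota:g\in H^\infty(V_j)\},\qquad\|g\circ\iota\|_j=\|g\|_{V_j}. \]
By Lemma~\ref{segments}, $g\circ\iota$ determines $g$, so the norm is well defined. Condition (i) of Lemma~\ref{completion} holds by Montel's theorem, and (ii) holds by continuity. The closure of $E=\bigcup E_j$ contains the real coordinates of $y$, hence $\varphi(y)$, and hence $x$. So $E$ is dense in $B$ by the Weierstrass theorem.

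For $W$ in a countable base of nonempty open subsets of $I^{m-1}$, let $O_W$ be the set of $b\in B$ that are zero-free on $I\times\{y\}$ for some $y\in W$. Each $O_W$ is open, so
\[ G=\{0\}\cup\bigcap_WO_W \]
is a $G_\delta$ set. It contains $E$ by Lemma~\ref{segments}. Let $A$ be the algebra given by Lemma~\ref{completion}.

Let $(a,b)\in\Lg_{k+1}(A)$. If $b=0$, the pair is trivially reducible, so assume $b\neq0$ and let $Z=b^{-1}(0)$. Suppose that $\R^m\setminus Z$ had a bounded component. This component would be an open subset of $\R^m$ contained in $I^m$, and every line $\R\times\{y\}$ meeting it would meet $Z$. That is impossible, because $b$ belongs to every $O_W$.

The map $a$ takes $Z$ into $\C^k\setminus\{0\}=\R^m\setminus\{0\}$. By Lemma~\ref{Borsuk}, there is a continuous $u\colon I^m\to\C^k\setminus\{0\}$ with $u=a$ on $Z$. Put
\[ c_\vep=\frac{(u-a)\overline b}{|b|^2+\vep}\in B^k. \]
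Since $u-a$ vanishes on $Z$, we have $a+c_\vep b\to u$ uniformly as $\vep\to0$. So $a+c_\vep b\in\Lg_k(B)$ for some $\vep>0$. The same is true of $a+cb$ for any $c\in A^k$ sufficiently near $c_\vep$, and then $a+cb\in\Lg_k(A)$ by \eqref{Lg}. Thus $\bsr A\leq k$.
\end{proof}

For Theorem~\ref{star}, write $D=\bigotimes_{i\geq1}M_4(\C)$, and let $D_j\cong M_{4^j}(\C)$ be the product of the first $j$ factors. The union of the algebras $C(I^2,D_j)$ is dense in $B=C(I^2,D)$. The next lemma shows that only elements $b$ that vanish somewhere can obstruct reducibility in $B$. Its last step is the usual general position argument for matrix algebras, as in \cite{Vas} and \cite{Rieffel}.

\begin{lemma}\label{full}
Let $b\in B$ satisfy $b(x)\neq0$ for every $x\in I^2$. Then $b$ generates $B$ as a two-sided ideal, and $\Inv B+Bb$ is dense in $B$.
\end{lemma}

\begin{proof}
Let $h=b^*b$ and $\delta=\min_x\|h(x)\|>0$. Choose $i$ and a positive $h_0\in C(I^2,D_i)$ with $\|h-h_0\|<\delta/4$. There are a finite open cover $W_1,\ldots,W_s$ of $I^2$ and unit vectors $\xi_1,\ldots,\xi_s\in\C^{4^i}$ such that $\langle h_0(x)\xi_\nu,\xi_\nu\rangle>\delta/2$ for $x\in W_\nu$. Let $\{\theta_\nu\}$ be a subordinate partition of unity. Choose $j>i$ with $4^{j-i}\geq s$ and orthonormal vectors $\eta_1,\ldots,\eta_s\in\C^{4^{j-i}}$, and set
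\[ \xi(x)=\sum_\nu\theta_\nu(x)^{1/2}\,\xi_\nu\otimes\eta_\nu. \]
This is a continuous field of unit vectors, and $\langle(h_0\otimes1)\xi,\xi\rangle>\delta/2$.

Let $p\in C(I^2,D_j)$ be the projection onto $\xi$. Then $php\geq(\delta/4)p$, so $php$ has an inverse $y$ in $pBp$. The element $w=yph$ lies in $Bb$ and satisfies $pw=w$ and $wp=p$. It follows that $(w-p)^2=0$. Hence $S=1+w-p$ is invertible, and
\[ pS=w\in Bb. \]

Let $a\in B$. Choose $l\geq j$ and $a_1\in C(I^2,D_l)$ as close as we wish to $aS^{-1}$. Put $N=4^l$, and let $e$ be the first diagonal matrix unit of $D_l$. Fix a unit vector $\eta\in\C^{4^{l-j}}$. Vector bundles over $I^2$ are trivial, so there is a unitary $U\in C(I^2,D_l)$ whose first column is $\xi\otimes\eta$. Then $eU^*=eU^*p$, and so
\begin{equation}\label{row}
eU^*S\in Bb.
\end{equation}
In particular, the two-sided ideal generated by $b$ contains $e$, and therefore contains $1$.

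The complex $N\times(N-1)$ matrices of rank less than $N-1$ form an algebraic variety of real codimension $4$. By general position, $a_1U$ can be approximated arbitrarily well by some $a_2\in C(I^2,D_l)$ whose last $N-1$ columns are linearly independent at every point of $I^2$. Let $g$ be obtained from $a_2$ by replacing each entry of the first column by the complex conjugate of its cofactor. Then $\det g>0$ everywhere, and $a_2-g=(a_2-g)e$. By \eqref{row},
\[ a_2U^*S=gU^*S+(a_2-g)\,eU^*S\in\Inv B+Bb. \]
The left side is as close to $a$ as we wish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{star}]
That $\bsr B=2$ is known (compare \cite{NOP}), and we include the short argument. The complex $2N\times N$ matrices of rank less than $N$ have real codimension greater than $2$. Hence $\Lg_2$ is dense for each $C(I^2,D_j)$, and so $\bsr B\leq\tsr B\leq2$. For the lower bound, consider the scalar functions
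\[ \alpha=(x_1-\tfrac12)+i(x_2-\tfrac12),\qquad\beta=x_1x_2(1-x_1)(1-x_2). \]
They have no common zero. If $(\alpha,\beta)$ were reducible, then $\alpha+c\beta$ would be left invertible for some $c$ in some $C(I^2,D_j)$. Its determinant would be zero-free on $I^2$ and equal to $\alpha^{4^j}$ on $\partial I^2$. This is impossible, since $\alpha$ has winding number one on $\partial I^2$.

To construct $A$, we present $B$ as an inductive limit with diagonal connecting maps that preserve analyticity. Index the standard basis of $\C^4$ by the points $v\in\{0,1\}^2$. In the $i$th factor of $D$, let $h_i$ be the pair of diagonal matrices whose joint eigenvalue on the basis vector with index $v$ is $v$. Then
\[ t_j=\sum_{i>j}2^{-i}h_i \]
is a pair of commuting self-adjoint elements of $\bigotimes_{i>j}M_4(\C)$ with joint spectrum $T_j=[0,2^{-j}]^2$. So $D_j$ and $t_j$ generate a copy of $C(T_j,D_j)$ in $D$.

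Let $Q_j=[0,1+2^{-j}]^2$. For $F\in C(Q_j,D_j)$, define $\pi_jF\in B$ by $(\pi_jF)(x)=F(x+t_j)$. In other words, $(\pi_jF)(x)$ is the function $s\mapsto F(x+s)$ in this copy of $C(T_j,D_j)$. Thus
\begin{equation}\label{norm}
\|(\pi_jF)(x)\|=\max_{s\in T_j}\|F(x+s)\|,
\end{equation}
and $\pi_j$ is an isometric $*$-homomorphism. Since $t_j=2^{-j-1}h_{j+1}+t_{j+1}$, we have $\pi_jF=\pi_{j+1}\widetilde F$, where
\begin{equation}\label{connect}
\widetilde F(z)=\bigoplus_{v\in\{0,1\}^2}F(z+2^{-j-1}v).
\end{equation}

Let $V_j=\{z\in\C^2:\dist(z,Q_j)<2^{-j}\}$. Let $E_j$ consist of the elements $\pi_jF$ with $F\colon V_j\to D_j$ bounded and holomorphic, and put $\|\pi_jF\|_j=\sup_{V_j}\|F\|$. The set $V_j$ is connected, and a holomorphic function on it that vanishes on a real square vanishes identically. By \eqref{norm}, the norm is therefore well defined, and
\begin{equation}\label{nowhere}
r(x)\neq0\quad\text{for every nonzero }r\in E_j\text{ and every }x\in I^2.
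\end{equation}
The adjoint of $\pi_jF$ is represented by $z\mapsto F(\overline z)^*$, so the involution is an isometry of $E_j$.

We verify the hypotheses of Lemma~\ref{completion}. Condition (i) follows from Montel's theorem. Since $Q_{j+1}+2^{-j-1}v\subset Q_j$, formula \eqref{connect} shows that $E_j\subset E_{j+1}$ and that this inclusion does not increase norms. Iterating \eqref{connect} gives, for $r=\pi_iF\in E_i$ and $j\geq i$,
\[ \|r\|\leq\|r\|_j\leq\sup\{\|F(z)\|:\dist(z,Q_i)<2^{-j}\}. \]
The right side tends to $\max_{Q_i}\|F\|=\|r\|$, which proves (ii). Finally, the closure of $E=\bigcup E_j$ contains every $D_j$, and hence $D$. It also contains the two components of $x+t_1$. So it contains $x_1$ and $x_2$, and equals $B$.

The set
\[ G=\{0\}\cup\{b\in B:b(x)\neq0\text{ for all }x\in I^2\} \]
is the union of a point and an open set, so it is a $G_\delta$ set. It contains $E$ by \eqref{nowhere}. Lemma~\ref{completion} now yields a dense, inverse-closed Banach $*$-subalgebra $A\subset G$.

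Let $(a,b)\in\Lg_2(A)$, say $ua+u'b=1$. If $b=0$, the pair is reducible. Otherwise Lemma~\ref{full} gives $d,c_0\in B$ and $g\in\Inv B$ with $\|du\|<1$ and $a+d=g+c_0b$. Since $a+d=(1+du)a+du'b$, we obtain
\[ a+(1+du)^{-1}(du'-c_0)\,b=(1+du)^{-1}g\in\Inv B. \]
Approximating the coefficient of $b$ by an element $c\in A$, we get $a+cb\in A\cap\Inv B=\Inv A$. Hence $\bsr A=1$.

If $b\in A$ is nonzero, Lemma~\ref{full} also gives a finite sum $\sum u_\nu bu'_\nu=1$ with $u_\nu,u'_\nu\in B$. Approximating these elements from $A$ produces an invertible element of $A$ in the ideal generated by $b$. So $A$ is simple.
\end{proof}

The proof of Theorem~\ref{dimension} follows the dense invertibles part of the construction in \cite{Izzo} closely. There the $j$th set is $\Sigma\cap\{\operatorname{Re}f_j\leq0\}$, and the normalization $f_j(x_0)=-1$ keeps the point $x_0$ in the hull. Here the $j$th set is $\Sigma\cap\{|f_j|\geq1/2\}$, and we normalize a Laurent coefficient of $f_j$. This forces the set to meet every cycle homologous to a torus.

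\begin{proof}[Proof of Theorem~\ref{dimension}]
Let
\[ \Sigma=\{z\in\C^n:e^{-1}\leq|z_\nu|\leq e\text{ for }\nu=1,\ldots,n\}. \]
Order $\Z^n$ lexicographically, and let $\Q$ be the set of Laurent polynomials of the form $1+\sum_{\beta>0}c_\beta z^\beta$. Then $\Q$ is closed under multiplication, and every nonzero polynomial is a monomial times an element of $\Q$. Enumerate the nonzero polynomials with Gaussian rational coefficients as $p_1,p_2,\ldots$, and let $q_1,q_2,\ldots$ be the corresponding elements of $\Q$.

We define $f_j\in\Q$ inductively. Put $f_1=q_1$. Given $f_j$, choose $m_j\geq1$ with $2^{-m_j}\|q_{j+1}\|_\Sigma<1/2$, and put $f_{j+1}=f_j^{m_j}q_{j+1}$. Set
\[ X_j=\Sigma\cap\{|f_j|\geq1/2\},\qquad X=\bigcap_{j=1}^\infty X_j. \]
On $\Sigma\setminus X_j$ we have $|f_{j+1}|<1/2$, so the sets $X_j$ decrease. Since $q_j$ is a factor of $f_j$, the polynomial $p_j$ has no zero on $X_j$.

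Assume, to get a contradiction, that $\dim X<n$; this includes the possibility that $X$ is empty. Write $\C^*=\C\setminus\{0\}$ and define $L\colon(\C^*)^n\to\R^n$ by $L(z)=(\log|z_1|,\ldots,\log|z_n|)$. By Lemma~\ref{unstable}, Tietze's theorem, and smoothing, there is a smooth map $h\colon(\C^*)^n\to\R^n$ with $|h|<1/2$ everywhere such that $L+h$ has no zero on $X$. Let
\[ H(t,z)=L(z)+th(z)\qquad(t\in I,\ z\in(\C^*)^n). \]
By Sard's theorem, there is $v\in\R^n$ with $|v|<1/2$ that is a regular value of $H$ and of its restriction to $\{0,1\}\times(\C^*)^n$, and that is so small that $L+h$ omits $v$ on $X$.

We have $|L|<1$ on $H^{-1}(v)$. Thus $H^{-1}(v)$ is a compact oriented manifold in $I\times\Sigma$. It is a cobordism between the torus $L^{-1}(v)$ and the compact $n$-manifold $M=(L+h)^{-1}(v)$, which is disjoint from $X$. Let
\[ \omega=\frac{dz_1}{z_1}\wedge\cdots\wedge\frac{dz_n}{z_n}. \]
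For $q\in\Q$ the form $q\omega$ is closed, and $q$ has constant term $1$. By Stokes' theorem,
\[ \Bigl|\int_Mq\omega\Bigr|=\Bigl|\int_{L^{-1}(v)}q\omega\Bigr|=(2\pi)^n. \]
Taking $q=f_j^k$ and letting $k\to\infty$ shows that $\max_M|f_j|\geq1$. Hence $M$ meets every $X_j$, and by compactness $M$ meets $X$. This contradiction proves that $\dim X\geq n$.

The set $X$ is defined by the inequalities $|z_\nu|\leq e$, $|1/z_\nu|\leq e$, and $|1/f_j|\leq2$. Each function here is a quotient of polynomials whose denominator is zero-free on $X$, so $X$ is rationally convex. Finally, if $r$ is a polynomial with no zero on $X$, then $p_j/r$ is invertible in $R(X)$ for every $j$. These quotients are dense in $R(X)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{hull}]
Let $X^{(n)}\subset\C^n$ be the set given by Theorem~\ref{dimension}. By Lemma~\ref{Rossi}, $R(X^{(n)})$ has $n+1$ generators. Their joint spectrum $Y\subset\C^{n+1}$ is polynomially convex and homeomorphic to $X^{(n)}$, and $P(Y)$ is isometrically isomorphic to $R(X^{(n)})$. This proves the first assertion.

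For the second, let $A$ be the algebra obtained by adjoining an identity to the $c_0$-direct sum of the algebras $R(X^{(n)})$. Its maximal ideal space $X$ is the one-point compactification of the disjoint union of the $X^{(n)}$, and we regard $A$ as a uniform algebra on $X$. Every element of $A$ can be approximated by one that equals a single nonzero constant on all but finitely many of the $X^{(n)}$ and is invertible on each of the others. So $\tsr A=1$. Since $\dim X=\infty$, Lemma~\ref{Vaserstein} gives $\tsr C(X)=\infty$.
\end{proof}

It remains to explain why the algebra in Theorem~\ref{commutative} cannot be self-adjoint. The argument is a standard one. Let $A$ be a dense, inverse-closed $*$-subalgebra of $C(X)$ with $\bsr A\leq n$. Given $a\in A^n$ and $\vep>0$, the pair $(a,|a|^2-\vep^2)$ lies in $\Lg_{n+1}(A)$. Reducing it gives a zero-free $u\in A^n$ that agrees with $a$ where $|a|=\vep$. The map equal to $a$ on $\{|a|\geq\vep\}$ and to $\vep u/|u|$ on $\{|a|\leq\vep\}$ is continuous, zero-free, and within $2\vep$ of $a$. Hence $\bsr C(X)\leq\tsr C(X)\leq n$.

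\end{document}
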